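\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ov}{\mathrm{ov}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal thresholds for cuckoo hashing and sparse erasure codes via lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that uniform choices are optimal for cuckoo hashing. If the keys
draw their sets of admissible bins independently from one arbitrary
distribution, with $k$ bins per key on average, then the load threshold is
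at most that of the uniform distribution on $k$-sets. This confirms a
suggestion of Walzer and shows that his spatially coupled construction is
optimal. We also prove that on the erasure channel, for integers
$3\le j<r$, no sequence of parity-check matrices with average column weight
$j$ and average row weight $r\,$, and with all rows of weight at least two,
has a better threshold than the random $(j,r)$-regular ones.

Both results follow from a variational lower bound on the expected overflow
of a bipartite graph with independent random demands. We show that lifting
a graph cannot increase its overflow per vertex, and we bound the overflow
of lifts of large girth by local recursions on the universal cover.
\end{abstract}

\section{Introduction}

In cuckoo hashing \cite{PR}, $m$ keys are stored in $n$ bins, each of which
holds at most $\ell$ keys. Every key comes with a random set of bins, its
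\emph{choices}, and must be stored in one of them. When the choices are
uniform, the largest feasible load is known exactly. Write
\[
Q(\lambda,i)=\PP(\Po(\lambda)\ge i),
\]
where $\Po(\lambda)$ is a Poisson variable of mean $\lambda$. For integers
$k\ge2$ and $\ell\ge1$ with $(k,\ell)\ne(2,1)$, let $\xi$ be the positive
solution of $\xi Q(\xi,\ell)=k\ell\,Q(\xi,\ell+1)$, and set
\begin{equation}\label{eq:gamma}
\gamma^*_{k,\ell}=\frac{\xi}{k\,Q(\xi,\ell)^{k-1}}
=\frac{\ell\,Q(\xi,\ell+1)}{Q(\xi,\ell)^k},
\qquad \gamma^*_{2,1}=\frac12 .
\end{equation}

\begin{theorem}[\cite{PR,CSW,FR,DGM,FP,FM,FKP,Lel12}]\label{th:unif}
Suppose that $\lfloor\gamma n\rfloor$ keys choose independent uniform
$k$-subsets of the $n$ bins. As $n\to\infty$, the probability that all keys
can be stored tends to $1$ if $\gamma<\gamma^*_{k,\ell}$, and to $0$ if
$\gamma>\gamma^*_{k,\ell}$.
\end{theorem}

The designer of a hash table is free to use another distribution. Bins may
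have different popularities, and the choices of one key may be correlated
in any way. This freedom matters for the greedy peeling algorithm: for
$k\ge3$, Walzer \cite{Wal} built distributions for which peeling succeeds
at loads arbitrarily close to $\gamma^*_{k,\ell}$, well above its threshold
for uniform choices. He suggested that no distribution gets past
$\gamma^*_{k,\ell}$, whether by peeling or by an optimal placement. Our
main result proves this, see Theorem \ref{th:hash} and Corollary
\ref{cor:hash} below. It is a counterpart for cuckoo hashing of Yao's
theorem on open addressing \cite{Yao}. For $k=3$ and $\ell=1$, the best
possible load is thus $0.9179\ldots$, whereas counting the bins that no key
chooses only excludes loads above $0.9405$.

A similar question goes back to Gallager \cite{Gal}: how much noise can a
code tolerate if its parity-check matrix is sparse? We consider the erasure
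channel. Let $B$ be a matrix with $n$ columns over a field, and let $B_\eps$
be obtained by keeping each column independently with probability $\eps$.
We set
\[
h_\eps(B)=\frac1n\,\EE\dim\ker B_\eps .
\]
Over a finite field, this is the conditional entropy per symbol of a
uniform codeword of $\ker B$ after each symbol has been erased with
probability $\eps$. It is a lower bound on the expected fraction of symbols
that no decoder can recover. For $a\in(0,1)$ and real $r\ge2$, define
\[
b_r(a)=1-(1-a)^{r-1},\qquad \beta_r(a)=1-(1-a)^r-ra(1-a)^{r-1}.
\]
For integers $3\le j<r$, let $a^*\in(0,1)$ be the solution of
$r\,a\,b_r(a)=j\,\beta_r(a)$, and set
$\eps^*_{j,r}=a^*/b_r(a^*)^{j-1}$.

\begin{theorem}[M\'easson, Montanari and Urbanke \cite{MMU}]\label{th:mmu}
Let $B_n$ be a random binary matrix with $n$ columns, $j$ ones per column
and $r$ ones per row. Then $\EE\,h_\eps(B_n)$ tends to $0$ if
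$\eps<\eps^*_{j,r}$, and stays bounded away from $0$ if
$\eps>\eps^*_{j,r}$.
\end{theorem}

Bounds for individual matrices were developed in \cite{Gal,BKLM,SU}. For
average column weight $j$ and average row weight $r$, the best one known to
us on the erasure channel is the necessary condition
$\eps\le\frac jr\,(1-(1-\eps)^r)$ of Sason and Urbanke \cite{SU}. For
$(j,r)=(3,6)$ it reads $\eps\le0.4913\ldots$, while
$\eps^*_{3,6}=0.4881\ldots$. We close this gap: the threshold of Theorem
\ref{th:mmu} bounds that of every sequence of matrices with these average
weights, see Theorem \ref{th:code} and Corollary \ref{cor:code}.

Our method is the one used by Csikv\'ari \cite{Csi} and Lelarge
\cite{Lel15} to count matchings in bipartite graphs. We adapt it to a
maximum matching problem in a random environment.

Section \ref{sec:results} contains the statements. Section \ref{sec:ideas}
outlines the argument and discusses earlier work. The proofs are in Section
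\ref{sec:proofs}. We compare a graph with its lifts in Sections
\ref{sec:lifts} and \ref{sec:local}, work on the universal cover in Section
\ref{sec:tree}, and derive the variational bound in Section \ref{sec:var}.
Sections \ref{sec:phash} and \ref{sec:pcode} treat hashing and codes.

\section{Main results}\label{sec:results}

The general inequalities are in Section \ref{sec:general}. Sections
\ref{sec:hash} and \ref{sec:code} state their consequences and can be read
on their own.

\subsection{Lower bounds for the overflow of a bipartite graph}
\label{sec:general}

Let $G=(L\cup R,E)$ be a finite simple bipartite graph. We call the
vertices of $L$ \emph{items} and those of $R$ \emph{bins}. For a vertex
$x$, we write $\partial x$ both for its set of neighbours and for its set
of incident edges, and $d_x$ for its degree. For $A\subseteq L$, the set of
bins adjacent to $A$ is $\partial A$.

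Each bin $v$ has a capacity $c_v\ge0$. Each item $u$ has a demand
$D_u\ge0$, which may be split among its neighbours. The \emph{overflow}
$O_G(D)$ is the least total demand that has to remain unserved. By the
max-flow min-cut theorem,
\begin{equation}\label{eq:cut}
O_G(D)=\max_{A\subseteq L}
\Big\{\sum_{u\in A}D_u-\sum_{v\in\partial A}c_v\Big\}.
\end{equation}
For integer demands and capacities, an optimal assignment can be taken
integral. From now on, the demands are independent random variables with
finite means, and we write
\[
\ov(G)=\EE\,O_G(D).
\]

\begin{definition}
An $N$-lift of $G$ is obtained by replacing each vertex by a fibre of $N$
vertices, and each edge by a perfect matching between the two fibres. A
vertex of the lift inherits the capacity, or the law of the demand, of the
vertex below it. All demands in the lift are independent.
\end{definition}

\begin{theorem}\label{th:lift}
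Let $H$ be an $N$-lift of $G$.
\begin{enumerate}
\item[(i)] We have $\ov(H)\le N\,\ov(G)$.
\item[(ii)] If $G$ has girth at least $g$, where $g\ge6$ is even, then
\[
\ov(H)\ge N\Big(\ov(G)-\sum_{v\in R}c_v\sqrt{\frac{d_v}{g-4}}\Big).
\]
\end{enumerate}
\end{theorem}

In particular, regular graphs of large girth are nearly optimal among
regular graphs, whatever the law of the demands.

\begin{corollary}\label{cor:design}
Let $G$ and $G'$ be $d$-regular bipartite graphs with $n$ and $n'$ bins.
Suppose that all bins have capacity $c$ and that all demands have the same
law. If $G$ has girth at least $g$, where $g\ge6$ is even, then
\[
\frac{\ov(G)}{n}\le\frac{\ov(G')}{n'}+c\sqrt{\frac{d}{g-4}} .
\]
\end{corollary}

We now specialize to the \emph{Bernoulli model}. In this model the
capacities are positive integers, $D_u\in\{0,1\}$, and
$\PP(D_u=1)=p_u\in(0,1)$. For a bin $v$ and $a\in[0,1]^{\partial v}$, let
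$S_v$ be a random subset of $\partial v$ that contains each $u$
independently with probability $a_u$, and put
\[
F_v(a)=\EE\,(|S_v|-c_v)^+ .
\]
For $\tau\in[0,1]^L$, with the convention $0\ln0=0$, define
\begin{align}
W_v(\tau)&=\inf_{a\in(0,1]^{\partial v}}
\Big\{F_v(a)-\sum_{u\in\partial v}\tau_u\ln a_u\Big\},\label{eq:W}\\
\Phi_G(\tau)&=\sum_{u\in L}\tau_u\big\{\ln p_u+(d_u-1)(\ln\tau_u-1)\big\}
+\sum_{v\in R}W_v(\tau).\label{eq:Phi}
\end{align}

\begin{theorem}\label{th:main}
For every finite bipartite graph $G$ in the Bernoulli model,
\[
\ov(G)\ge\max_{\tau\in[0,1]^L}\Phi_G(\tau).
\]
\end{theorem}

\subsection{Upper bounds for hashing thresholds}\label{sec:hash}

Let $\pi$ be any probability distribution on the subsets of
$\{1,\dots,n\}$. Suppose that $m$ keys draw their sets of choices
independently from $\pi$, and that each bin has capacity $\ell\ge1$. Let
$O_m$ be the number of keys left out by an optimal placement.

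\begin{theorem}\label{th:hash}
For all $n,m,\ell,\pi$ and all $\lambda>0$,
\begin{equation}\label{eq:hash}
\EE\,O_m\ge m\sum_A\pi(A)\,Q(\lambda,\ell)^{|A|}
-n\ell\,Q(\lambda,\ell+1)-\frac{\sqrt m}{2}.
\end{equation}
\end{theorem}

The right-hand side depends on $\pi$ only through the law of the number of
choices.

\begin{corollary}\label{cor:hash}
Let $k\ge2$ and $\ell\ge1$ be integers, and let
$\gamma>\gamma^*_{k,\ell}$. There exist $\eta>0$ and $n_0$ such that, for
$n\ge n_0$, for $m\ge\lfloor\gamma n\rfloor$, and for every $\pi$ with
$\sum_A\pi(A)|A|\le k$,
\[
\PP(O_m\ge\eta n)\ge1-e^{-\eta n}.
\]
\end{corollary}

By Theorem \ref{th:unif}, the constant $\gamma^*_{k,\ell}$ is best
possible. A successful peeling yields a placement, so for $k\ge3$ the
supremum of the peeling thresholds over all distributions is also
$\gamma^*_{k,\ell}$, by \cite{Wal}.

The rank of a matrix is at most the size of a maximum matching in its
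support. Hence the corollary also applies to sparse linear systems. Over
any field, if $\gamma>\gamma^*_{k,1}$, then $\lfloor\gamma n\rfloor$
independent and identically distributed vectors of length $n$, with at most
$k$ nonzero entries on average, are linearly dependent with high
probability.

\subsection{Upper bounds for erasure thresholds}\label{sec:code}

The weight of a row or column is its number of nonzero entries.

\begin{theorem}\label{th:code}
Let $B$ be a matrix over any field, all of whose rows have weight at least
$2$. Let $j$ and $r$ be its average column and row weights, which need not
be integers. For all $\eps,a\in(0,1)$,
\begin{equation}\label{eq:code}
h_\eps(B)\ge a\,b_r(a)\Big(1+\ln\frac{\eps\,b_r(a)^{j-1}}{a}\Big)
-\frac jr\,\beta_r(a).
\end{equation}
\end{theorem}

The assumption on the rows only excludes empty checks and checks that force
a symbol to vanish. Taking $a=a^*$ and using the continuity of the
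right-hand side in $(j,r)$, we obtain the following.

\begin{corollary}\label{cor:code}
Let $3\le j<r$ be integers. Let $(B_n)$ be matrices with all rows of weight
at least $2$, whose average column and row weights tend to $j$ and $r$.
Then for $\eps^*_{j,r}<\eps<1$,
\[
\liminf_{n\to\infty}h_\eps(B_n)\ge
a^*\,b_r(a^*)\,\ln\frac{\eps}{\eps^*_{j,r}}>0 .
\]
\end{corollary}

By Theorem \ref{th:mmu}, the threshold is best possible. It is also
approached under iterative decoding by spatially coupled codes \cite{KRU}.
These codes are therefore optimal on the erasure channel for their rate and
density, even against competitors that use maximum likelihood decoding.

\section{Main ideas of the proof and more related works}\label{sec:ideas}

Csikv\'ari \cite{Csi} observed that a $2$-lift cannot increase the
normalized logarithm of the matching generating function of a bipartite
graph. Repeated lifts remove the short cycles, so the universal cover is
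extremal. Lelarge \cite{Lel15} handled irregular graphs by solving local
recursions on the cover, and expressed the answer as a maximum over the
base graph. We follow these three steps. Each of them needs a new argument
here.

\subsection{Covers and supermodularity}

In \cite{Lel15}, the weights of a lift are copied from the base graph. If
we copied the demands in this way, the overflow would simply be multiplied
by $N$. The gain in Theorem \ref{th:lift}(i) comes from the independence of
the demands within a fibre. The overflow is supermodular in the demands, so
making independent demands equal can only increase its mean. This last step
is the rearrangement inequality of Lorentz \cite{Lor}.

Supermodularity also underlies Ruozzi's inequality for partition functions
of covers \cite{Ruo}. Simchi-Levi and Wei \cite{SW} used a supermodularity
property to prove that a single long cycle is the best $2$-regular design
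for flexible production. Corollary \ref{cor:design} is an asymptotic
version of their theorem for every degree, with independent demands.

\subsection{Message passing on the universal cover}

The recursions \eqref{eq:rec} below are the usual ones for the core of a
random hypergraph and for iterative erasure decoding. They were used to
compute maximum matchings and orientations in locally tree-like random
graphs in \cite{BLS,Lel12}. Unlike the recursions of \cite{Lel15}, they may
have several fixed points, and the messages need not be determined by the
demands.

We do not try to select a fixed point. Each one defines a stationary
process on the tree, as in \cite{AB}, and thereby a random set of items
that can be tested in \eqref{eq:cut}. We condition this set on the nearby
demands. The result is a fractional test set given by a local rule, which
we can use on a finite lift. That matchings and flows can be approximated
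locally is known, see \cite{EL,Cso}; our martingale argument is
self-contained.

Finally, the fixed points of an arbitrary graph cannot be computed
explicitly. The role of $\Phi_G$, which is analogous to the Bethe entropy
in \cite{Lel15}, is to let us insert any trial vector. Suitable trial
vectors give bounds that no longer depend on how the graph is wired.

We do not prove that Theorem \ref{th:main} is asymptotically tight along
the lifts of every graph. The sharpness of Corollaries \ref{cor:hash} and
\ref{cor:code} rests on Theorems \ref{th:unif} and \ref{th:mmu}. Our
argument does not give the analogue of Corollary \ref{cor:code} for other
channels, such as the binary symmetric channel.

\section{Proofs}\label{sec:proofs}

\subsection{Lifts}\label{sec:lifts}

We need two properties of \eqref{eq:cut}. A maximum over an empty set of
items is taken to be $0$, and $\vee,\wedge$ denote the coordinatewise
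maximum and minimum.

\begin{lemma}\label{lem:basic}
For every $y\in[0,1]^L$,
\begin{equation}\label{eq:frac}
O_G(D)\ge\sum_{u\in L}D_uy_u-\sum_{v\in R}c_v\max_{u\in\partial v}y_u .
\end{equation}
Moreover, $O_G(D)+O_G(D')\le O_G(D\vee D')+O_G(D\wedge D')$.
\end{lemma}

\begin{proof}
For the first claim, apply \eqref{eq:cut} to $A=\{u:y_u>s\}$ and integrate
over $s\in[0,1]$.

For the second, let $A$ and $A'$ be optimal for $D$ and $D'$. Checking each
item separately gives
\[
\sum_{A}D_u+\sum_{A'}D'_u\le
\sum_{A\cup A'}(D_u\vee D'_u)+\sum_{A\cap A'}(D_u\wedge D'_u).
\]
Also $\partial(A\cup A')=\partial A\cup\partial A'$ and
$\partial(A\cap A')\subseteq\partial A\cap\partial A'$. So the total
capacity of these two neighbourhoods is at most that of $\partial A$ plus
that of $\partial A'$. Now test $A\cup A'$ and $A\cap A'$ in
\eqref{eq:cut}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lift}(i)]
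We make the demands in each fibre equal, one vertex at a time. Consider a
fibre $\{x_1,\dots,x_N\}$. Suppose that $x_1,\dots,x_i$ already share one
demand $X$, while $x_{i+1}$ has an independent copy $X'$. Condition on all
other demands. Let $\varphi(s,t)$ be the overflow of $H$ when $X=s$ and
$X'=t$. By Lemma \ref{lem:basic},
\[
\varphi(s,t)+\varphi(t,s)\le\varphi(s,s)+\varphi(t,t),
\]
so $\EE\,\varphi(X,X')\le\EE\,\varphi(X,X)$. Repeating this step in all
fibres gives $\ov(H)\le\EE\,O_H(\tilde D)$, where $\tilde D$ equals $D_u$
on the whole fibre of $u$.

It remains to check that $O_H(\tilde D)\le N\,O_G(D)$. Let $A$ be a set of
items of $H$, and let $y_u$ be the fraction of the fibre of $u$ that lies
in $A$. Each edge of $G$ lifts to a perfect matching, so $\partial A$
contains at least $N\max_{u\in\partial v}y_u$ vertices of the fibre of $v$.
Hence the value of $A$ in \eqref{eq:cut} is at most $N$ times the
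right-hand side of \eqref{eq:frac}.
\end{proof}

We also use the following fact, due to Linial. Proofs are given in
\cite{Csi,Lel15}.

\begin{proposition}\label{prop:girth}
Every finite graph $G$ admits a sequence $G_0=G,G_1,G_2,\dots$, in which
each graph is a $2$-lift of the previous one, whose girth tends to
infinity.
\end{proposition}

\subsection{Local rules}\label{sec:local}

Let $K$ be a locally finite, possibly infinite, bipartite graph with random
demands. For a vertex $x$, let $\cF_t(x)$ be the $\sigma$-field generated
by the demands within distance $t$ of $x$.

\begin{lemma}\label{lem:local}
Let $(Y_x)$ be $\{0,1\}$-valued random variables, defined jointly with the
demands, such that $Y_u\le Y_v$ whenever the item $u$ is adjacent to the
bin $v$. Put $y^t_u=\EE[Y_u\mid\cF_t(u)]$. Then
$\EE[D_uy_u^t]=\EE[D_uY_u]$ for every item $u$. For every bin $v$ and every
integer $T\ge1$,
\[
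\frac1T\sum_{t=1}^T\EE\max_{u\in\partial v}y_u^t
\le\EE\,Y_v+\sqrt{\frac{d_v}{2T}} .
\]
\end{lemma}

\begin{proof}
The first claim holds because $D_u$ is $\cF_t(u)$-measurable. For the
second, consider the martingale $M_t=\EE[Y_v\mid\cF_t(v)]$, and set
$\Delta_t=\EE(M_{t+1}-M_{t-1})^2$. Its increments are orthogonal, so
\[
\sum_{t=1}^T\Delta_t\le2\,\mathrm{Var}(Y_v)\le\frac12 .
\]
For $u\in\partial v$, we have
$\cF_{t-1}(v)\subseteq\cF_t(u)\subseteq\cF_{t+1}(v)$. Therefore
$Z_u=\EE[Y_v\mid\cF_t(u)]$ satisfies $\EE(Z_u-M_{t-1})^2\le\Delta_t$.
Since $y_u^t\le Z_u$,
\[
\EE\max_{u\in\partial v}y_u^t
\le\EE\,M_{t-1}+\EE\Big(\sum_{u\in\partial v}(Z_u-M_{t-1})^2\Big)^{1/2}
\le\EE\,Y_v+\sqrt{d_v\Delta_t}.
\]
Average over $t$ and use the concavity of the square root.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lift}(ii)]
On $G$, let $A$ be the first maximizer of \eqref{eq:cut} in some fixed
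order, and let $Y$ be the indicator of $A\cup\partial A$. Then
\[
\ov(G)=\sum_u\EE[D_uY_u]-\sum_vc_v\,\EE\,Y_v.
\]
Take $T=g/2-2$ and $1\le t\le T$. The projection from $H$ to $G$ maps each
ball of radius at most $t+1$ bijectively onto the corresponding ball of
$G$. Indeed, two vertices of such a ball with the same image would give a
cycle of length at most $2t+2<g$ in $G$.

View $y_u^t$ as a $[0,1]$-valued function of the demands within distance
$t$ of $u$. At each item of $H$ above $u$, evaluate this function on the
demands of $H$. Around any bin of $H$, the resulting values and the demands
have the same joint law as around its image in $G$. So \eqref{eq:frac},
applied to $H$, gives
\begin{equation}\label{eq:transfer}
\frac{\ov(H)}N\ge\sum_{u\in L}\EE[D_uy_u^t]
-\sum_{v\in R}c_v\,\EE\max_{u\in\partial v}y_u^t .
\end{equation}
Average over $t$ and apply Lemma \ref{lem:local}, with $2T=g-4$.
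\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:design}]
By K\"onig's theorem, $G$ and $G'$ have proper edge colourings with $d$
colours. Define a graph $K$ with items $L\times L'$ and bins $R\times R'$,
in which $(u,u')$ is adjacent to $(v,v')$ when $uv$ and $u'v'$ are edges of
the same colour. Then $K$ is an $n'$-lift of $G$ and an $n$-lift of $G'$.
By Theorem \ref{th:lift},
\[
n'\Big(\ov(G)-nc\sqrt{d/(g-4)}\Big)\le\ov(K)\le n\,\ov(G').\qedhere
\]
\end{proof}

\subsection{Local recursions on the universal cover}\label{sec:tree}

From now on we work in the Bernoulli model. Let $a,b\in[0,1]^E$. For a bin
$v$, we write $F_v(a)$ for the value of $F_v$ at $(a_e)_{e\in\partial v}$,
and view $S_v$ as a random set of edges. We call $(a,b)$ a \emph{fixed
point} if, for each edge $e=uv$ with $u\in L$ and $v\in R$,
\begin{equation}\label{eq:fix}
a_e=p_u\prod_{f\in\partial u\setminus e}b_f,\qquad
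b_e=\PP\big(|S_v\setminus\{e\}|\ge c_v\big).
\end{equation}
The last probability is $\partial F_v/\partial a_e$. We define
\[
\Psi_G(a,b)=\sum_{u\in L}p_u\prod_{e\in\partial u}b_e
+\sum_{v\in R}F_v(a)-\sum_{e\in E}a_eb_e .
\]

\begin{proposition}\label{prop:fix}
Every fixed point satisfies $\ov(G)\ge\Psi_G(a,b)$.
\end{proposition}

\begin{proof}
Both sides are additive over components, so we may assume that $G$ is
connected. Let $\TT$ be its universal cover, that is, its tree of
non-backtracking walks. The vertices and edges of $\TT$ are labelled by
their images in $G$, from which they inherit $p,c,a$ and $b$.

\emph{Step 1: a stationary process.} We construct independent demands on
$\TT$ together with binary messages on the directed edges, such that for
all adjacent items $u$ and bins $v$,
\begin{equation}\label{eq:rec}
I_{u\to v}=D_u\prod_{w\in\partial u\setminus v}J_{w\to u},\qquad
J_{v\to u}=\ind\Big(\sum_{w\in\partial v\setminus u}I_{w\to v}\ge c_v\Big).
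\end{equation}
Let $U$ be a finite subtree. Sample independently the demands in $U$ and
the messages entering $U$ from outside. A message entering along $e$ has
mean $a_e$ if it comes from an item, and mean $b_e$ if it comes from a bin.
Then \eqref{eq:rec} determines all messages sent by vertices of $U$.

Suppose that we enlarge $U$ by one neighbour $x$. The message from $x$ to
$U$ is now computed from the inputs at $x$. It is independent of the other
inputs of $U$, and by \eqref{eq:fix} it has the same law as before. So
these laws are consistent, and Kolmogorov's theorem gives a process on
$\TT$. Its law is invariant under the label-preserving automorphisms of
$\TT$.

\emph{Step 2: a random test set.} For an item $u$ and a bin $v$ of $\TT$,
put
\[
Y_u=D_u\prod_{w\in\partial u}J_{w\to u},\qquad
Y_v=\ind\Big(\sum_{w\in\partial v}I_{w\to v}\ge c_v+1\Big).
\]
If $u$ and $v$ are adjacent, then $Y_u=I_{u\to v}J_{v\to u}\le Y_v$. The
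messages entering a single vertex are independent of each other and of its
demand. Hence
\[
\EE[D_uY_u]=p_u\prod_{e\in\partial u}b_e,\qquad
\EE\,Y_v=\PP(|S_v|\ge c_v+1).
\]
By \eqref{eq:fix},
$\sum_{e\in\partial v}a_eb_e=\EE\big[|S_v|\,\ind(|S_v|\ge c_v+1)\big]$, so
\[
F_v(a)-\sum_{e\in\partial v}a_eb_e=-c_v\,\EE\,Y_v .
\]
Choosing one vertex of $\TT$ above each vertex of $G$, we get
\begin{equation}\label{eq:value}
\Psi_G(a,b)=\sum_{u\in L}\EE[D_uY_u]-\sum_{v\in R}c_v\,\EE\,Y_v .
\end{equation}

\emph{Step 3: back to finite graphs.} Fix $T\ge1$. By Proposition
\ref{prop:girth}, $G$ has an $N$-lift $H$ of girth greater than $2T+2$, for
some $N$. For $1\le t\le T$, let $y_u^t$ be given by Lemma \ref{lem:local}
on $\TT$. Index the vertices near $u$ by non-backtracking walks of $G$. By
invariance, $y_u^t$ is then a function of the demands within distance $t$
of $u$, and this function depends only on the label of $u$.

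Balls of radius $t+1$ in $H$ are indexed bijectively by the same walks. We
can thus evaluate these functions on $H$, and \eqref{eq:transfer} holds
with the expectations on its right-hand side computed on $\TT$. Average
over $t$, and combine Theorem \ref{th:lift}(i), Lemma \ref{lem:local} and
\eqref{eq:value}:
\[
\ov(G)\ge\frac{\ov(H)}N\ge
\Psi_G(a,b)-\sum_{v\in R}c_v\sqrt{\frac{d_v}{2T}} .
\]
Letting $T\to\infty$ gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{sec:var}

We show that a maximizer of $\Phi_G$ yields a fixed point. This relies on
the following convexity property.

\begin{lemma}\label{lem:convex}
The function $s\mapsto F_v\big((e^{s_i})_{i\in\partial v}\big)$ is convex
on $(-\infty,0]^{\partial v}$.
\end{lemma}

\begin{proof}
Write $S=S_v$, $c=c_v$ and $a_i=e^{s_i}$. The function $F_v$ is affine in
each $a_i$. For $i\ne i'$,
\[
\frac{\partial F_v}{\partial a_i}=\PP(|S\setminus\{i\}|\ge c),\qquad
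\frac{\partial^2F_v}{\partial a_i\partial a_{i'}}
=\PP(|S\setminus\{i,i'\}|=c-1).
\]
So the Hessian in $s$ has diagonal entries $\PP(i\in S,\ |S|\ge c+1)$ and
off-diagonal entries $\PP(i,i'\in S,\ |S|=c+1)$. Its quadratic form at a
vector $z$ is
\[
\EE\Big[\Big(\sum_{i\in S}z_i\Big)^2\ind(|S|=c+1)\Big]
+\EE\Big[\sum_{i\in S}z_i^2\,\ind(|S|\ge c+2)\Big]\ge0 .\qedhere
\]
\end{proof}

Each $W_v$ is a nonnegative infimum of affine functions, hence concave and
upper semicontinuous. So $\Phi_G$ attains its maximum at some
$\tau\in[0,1]^L$.

Suppose that $\tau_u=0$ for some item $u$. Since $F_v$ is nondecreasing in
$a_u$, we may let $a_u\to0$ in \eqref{eq:W}. Thus deleting $u$ does not
change $\Phi_G(\tau)$, and the restriction of $\tau$ is a maximizer for the
smaller graph. Deleting $u$ cannot increase the overflow. We may therefore
assume that $\tau_u>0$ for every $u$.

Write $\Phi_G=\phi+W$, where $\phi$ is the first sum in \eqref{eq:Phi} and
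$W=\sum_vW_v$. The function $\phi$ is differentiable at $\tau$, and $W$ is
concave. Taking directional derivatives at $\tau$, we see that $\tau$
maximizes the concave function
$\sigma\mapsto\nabla\phi(\tau)\cdot\sigma+W(\sigma)$ over the box
$\mathcal C=\prod_u[\tau_u/2,1]$. Consider
\[
\Lambda(\sigma,s)=\nabla\phi(\tau)\cdot\sigma+\sum_{v\in R}F_v(e^s)
-\sum_{u\in L}\sigma_u\sum_{f\in\partial u}s_f,
\qquad s\in(-\infty,0]^E.
\]
Its infimum over $s$ is $\nabla\phi(\tau)\cdot\sigma+W(\sigma)$. The
coordinates of $\sigma\in\mathcal C$ are bounded away from $0$ and
$F_v\ge0$, so this infimum is attained in a compact cube that does not
depend on $\sigma$. Now $\Lambda$ is affine in $\sigma$, and convex in $s$
by Lemma \ref{lem:convex}. By the minimax theorem, there is $s^*$ such that
$(\tau,s^*)$ is a saddle point. For each edge $e=uv$, put
\[
a_e=\exp(s^*_e),\qquad b_e=\tau_u/a_e .
\]

Since $s^*$ is optimal, $a$ attains all the infima \eqref{eq:W}. If
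$a_e<1$, this gives $b_e=\partial F_v/\partial a_e\le1$. If $a_e=1$, then
$b_e=\tau_u\le1$. In both cases $b_e\le1$.

The coefficient of $\sigma_u$ in $\Lambda(\sigma,s^*)$ is
\[
\kappa_u=\ln p_u+(d_u-1)\ln\tau_u-\sum_{e\in\partial u}\ln a_e
=\ln\Big(\frac{p_u}{\tau_u}\prod_{e\in\partial u}b_e\Big).
\]
Since $\tau$ is optimal in $\mathcal C$ and $\tau_u>\tau_u/2$, we have
$\kappa_u\ge0$, with equality if $\tau_u<1$. But $\kappa_u\ge0$ implies
$\tau_u\le p_u<1$. Hence $\kappa_u=0$, that is,
$\tau_u=p_u\prod_{e\in\partial u}b_e$.

It follows that $a_e=p_u\prod_{f\in\partial u\setminus e}b_f<1$, and then
that $b_e=\partial F_v/\partial a_e$. So $(a,b)$ is a fixed point. Finally,
using $a_eb_e=\tau_u$,
\[
\Phi_G(\tau)=\sum_u\tau_u\kappa_u+\sum_u(1-d_u)\tau_u+\sum_vF_v(a)
=\Psi_G(a,b).
\]
Proposition \ref{prop:fix} completes the proof.\qed

\subsection{Proof of Theorem \ref{th:hash} and Corollary \ref{cor:hash}}
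\label{sec:phash}

Put $x=Q(\lambda,\ell)\in(0,1)$ and $\psi=\ell\,Q(\lambda,\ell+1)$. The
function
\[
\theta\mapsto\EE(\Po(\theta)-\ell)^+
=\theta\,Q(\theta,\ell)-\ell\,Q(\theta,\ell+1)
\]
has derivative $Q(\theta,\ell)$, so it is convex. Its tangent at $\lambda$
gives
\begin{equation}\label{eq:tangent}
\EE(\Po(\theta)-\ell)^+\ge x\theta-\psi\qquad(\theta\ge0).
\end{equation}

Suppose first that the number of keys is $X\sim\Po(m)$. The numbers of keys
with choice set $A$ are then independent Poisson variables of means
$\mu_A=m\pi(A)$. Below, $A$ ranges over the support of $\pi$.

For an integer $M>m$, let $G_M$ be the graph with the $n$ bins, of capacity
$\ell$, and with $M$ items for each $A$. These items are adjacent to the
bins of $A$ and have $p_u=\mu_A/M$. We use two standard facts. Adding a key
changes the overflow by $0$ or $1$. Also, $\Bin(M,\alpha/M)$ and
$\Po(\alpha)$ can be coupled at $L^1$ distance $O(\alpha^2/M)$. Hence
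$\ov(G_M)\to\EE\,O_X$ as $M\to\infty$.

We apply Theorem \ref{th:main} to $G_M$, with $\tau_u=t_A/M$ for the items
of type $A$, where $t_A=\mu_Ax^{|A|}$. Rearranging \eqref{eq:Phi} gives
\begin{equation}\label{eq:split}
\Phi_{G_M}(\tau)=\sum_At_A(1-|A|\ln x)
+\sum_{v=1}^n\Big\{W_v(\tau)+\sum_{A\ni v}t_A\Big(\ln\frac{t_A}M-1\Big)\Big\}.
\end{equation}
By Lemma \ref{lem:convex} and symmetry, the infimum defining $W_v$ can be
restricted to vectors that take a common value $\alpha_A/M$ on the items of
each type $A$. The term in braces thus equals
\begin{equation}\label{eq:brace}
\inf_{0<\alpha_A\le M}\Big\{
\EE\Big(\sum_{A\ni v}\Bin(M,\alpha_A/M)-\ell\Big)^+
+\sum_{A\ni v}t_A\Big(\ln\frac{t_A}{\alpha_A}-1\Big)\Big\},
\end{equation}
where the binomial variables are independent.

Let $\theta=\sum_{A\ni v}\alpha_A$. If $\theta\ge\ell/(1-x)$, the
expectation in \eqref{eq:brace} is at least $\theta-\ell\ge x\theta$.
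Otherwise, the Poisson coupling and \eqref{eq:tangent} show that it is at
least $x\theta-\psi-O(1/M)$, uniformly in $\alpha$. Moreover, the
inequality $z-1\ge\ln z$ at $z=x\alpha_A/t_A$ reads
\[
x\alpha_A+t_A\Big(\ln\frac{t_A}{\alpha_A}-1\Big)\ge t_A\ln x .
\]
So \eqref{eq:brace} is at least $\sum_{A\ni v}t_A\ln x-\psi-O(1/M)$. When
we insert this in \eqref{eq:split}, the terms in $\ln x$ cancel. Letting
$M\to\infty$ with $n$ fixed, we obtain
\[
\EE\,O_X\ge\sum_At_A-n\psi .
\]
Drawing all keys from one sequence gives $O_X\le O_m+(X-m)^+$. Since
$\EE(X-m)^+=\frac12\EE|X-m|\le\sqrt m/2$, this proves \eqref{eq:hash}.

We turn to the corollary. As $O_m$ is nondecreasing in $m$, we may take
$m=\lfloor\gamma n\rfloor$. Choose $\lambda$ such that
\[
\delta=\gamma\,Q(\lambda,\ell)^k-\ell\,Q(\lambda,\ell+1)>0 .
\]
For $(k,\ell)\ne(2,1)$, the value $\lambda=\xi$ works by \eqref{eq:gamma}.
For $(k,\ell)=(2,1)$, any small enough $\lambda$ works, because
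$Q(\lambda,2)/Q(\lambda,1)^2\to1/2$ as $\lambda\to0$.

Jensen's inequality gives $\sum_A\pi(A)x^{|A|}\ge x^k$. Hence
$\EE\,O_m\ge2\delta n/3$ for all large $n$, uniformly in $\pi$. Changing
the choices of one key changes $O_m$ by at most $1$. By the bounded
differences inequality,
\[
\PP(O_m<\delta n/3)\le\exp\big(-2\delta^2n/(9\gamma)\big).
\]
The corollary follows with $\eta=\min\{\delta/3,\,2\delta^2/(9\gamma)\}$.
\qed

\subsection{Proof of Theorem \ref{th:code}}\label{sec:pcode}

Suppose that $B$ has $m$ rows and $n$ columns. Let $G$ be the graph of its
nonzero entries. The columns are the items, with $p_u=\eps$, and the rows
are the bins, with $c_v=1$. Thus $|E|=jn=rm$. The rank of $B_\eps$ is at
most the size of a maximum matching between its columns and the rows, so
\[
n\,h_\eps(B)\ge\ov(G).
\]
We apply Theorem \ref{th:main} to the constant vector with entries
$\tau=a\,b_r(a)\in(0,1)$.

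For real $\rho\ge2$ and $s<0$, put
\[
f(\rho,s)=(1-e^s)^\rho-1+\rho e^s-\rho\tau s .
\]
With $z=e^s$, we have $\partial_sf=\rho\,(z\,b_\rho(z)-\tau)$. The function
$z\mapsto z\,b_\rho(z)$ increases from $0$ to $1$ on $(0,1)$. So
$f(\rho,\cdot)$ has a unique minimizer $\ln z_\rho$, and $z_r=a$. Let
$w(\rho)=f(\rho,\ln z_\rho)$.

For a bin $v$, we have $F_v(z,\dots,z)=(1-z)^{d_v}-1+d_vz$. By Lemma
\ref{lem:convex} and symmetry, the infimum \eqref{eq:W} can be restricted
to constant vectors. Hence $W_v=w(d_v)$.

We claim that $w$ is convex on $[2,\infty)$. At $s=\ln z_\rho$, writing
$z=z_\rho$,
\begin{align*}
\partial_s^2f&=\rho z\big(b_\rho(z)+(\rho-1)z(1-z)^{\rho-2}\big)>0,\\
\partial_\rho\partial_sf&=-\rho z(1-z)^{\rho-1}\ln(1-z),\\
\partial_\rho^2f&=(1-z)^\rho\ln^2(1-z).
\end{align*}
By the implicit function theorem, $w$ is smooth and
\begin{align*}
w''(\rho)\,\partial_s^2f
&=\partial_\rho^2f\;\partial_s^2f-(\partial_\rho\partial_sf)^2\\
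&=\rho z(1-z)^\rho\ln^2(1-z)\,\big(b_\rho(z)-z(1-z)^{\rho-2}\big).
\end{align*}
This is nonnegative, because $b_\rho(z)\ge z\ge z(1-z)^{\rho-2}$ for
$\rho\ge2$. The claim follows.

All rows have weight at least $2$, so Jensen's inequality gives
$\sum_vW_v\ge m\,w(r)$. Therefore
\begin{align*}
\frac{\ov(G)}n
&\ge\tau\big\{\ln\eps+(j-1)(\ln\tau-1)\big\}
+\frac jr\big\{(1-a)^r-1+ra-r\tau\ln a\big\}\\
&=\tau\Big(1+\ln\frac{\eps\,b_r(a)^{j-1}}a\Big)
-\frac jr\big\{r\tau-ra+1-(1-a)^r\big\}.
\end{align*}
Since $r\tau-ra=-ra(1-a)^{r-1}$, the last expression in braces is
$\beta_r(a)$. This proves \eqref{eq:code}.\qed

\end{document}
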